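\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\tv}[1]{\Vert #1\Vert_{TV}}
\newcommand{\nm}[1]{\Vert #1\Vert}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\Hel}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}

\title[A cutoff criterion]{A Necessary and Sufficient Condition for Cutoff of Markov Chains on Spaces of Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An exchangeable cut-and-paste chain recolors $n$ sites with $k$ colors by means of a common sequence of i.i.d.\ random stochastic matrices. We attach to the law of these matrices a moment Lyapunov exponent $\Lambda(s)$ and show that every ergodic chain mixes in time of order $1+1/\Lambda(1/\log n)$, with constants independent of the law. If the mixing times are unbounded, cutoff holds if and only if $\Lambda$ is regularly varying of index one at the origin, and if and only if squaring $n$ asymptotically doubles the mixing time. The criterion extends to laws that vary arbitrarily with $n$, provided the nonzero one-site stationary probabilities stay bounded away from zero. It fails if they may tend to zero, however slowly. For chains on unlabeled partitions no such proviso is needed.
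\end{abstract}

\maketitle

\section{Introduction}

Fix $k\geq 2$ and a probability measure $\Sigma$ on the $k\times k$ column-stochastic matrices, called the \emph{paintbox distribution}. Let $S_1,S_2,\dotsc$ be i.i.d.\ with law $\Sigma$, and put $Q_t=S_t\dotsb S_1$. Given these matrices, let $n$ sites change color independently, a site of color $j$ receiving color $a$ at step $t$ with probability $S_t(a,j)$. The result is a Markov chain on $[k]^n$ with $t$-step transition probabilities
\begin{equation}\label{eq:kernel}
P^t(x,y)=\EE\prod_{i=1}^n Q_t(y^i,x^i).
\end{equation}
By a theorem of Crane \cite[Theorem 1.1]{Crane}, these are exactly the finite restrictions of the exchangeable Feller chains on $[k]^{\mathbb N}$. They are known as \emph{exchangeable Feller cut-and-paste} (EFCP) chains. Call $\Sigma$ \emph{ergodic} if the stationary distribution $\pi^{(n)}$ is unique for some $n\geq2$; it is then unique for all $n$ (Proposition~\ref{prop:ergodic}). Write
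\[
d^{(n)}(t)=\max_x\tv{P^t(x,\cdot)-\pi^{(n)}},\qquad
\tmix^{(n)}(\varepsilon)=\min\{t\geq0: d^{(n)}(t)\leq\varepsilon\}.
\]
The chains have \emph{cutoff} if $\tmix^{(n)}(\varepsilon)/\tmix^{(n)}(1-\varepsilon)\to1$ for every $\varepsilon\in(0,1)$.

Crane and Lalley \cite{CL} proved that ergodic EFCP chains mix in $O(\log n)$ steps, and that they have cutoff at a multiple of $\log n$ when $\Sigma$ has a Lebesgue density in $L^p$ for some $p>1$. Feng and Paguyo \cite{FP} recently found the Gaussian profile of this cutoff, and relaxed the hypothesis to a density together with a second moment for $\log|\det S_1|$. Both papers give sufficient conditions, for a distribution $\Sigma$ that does not depend on $n$. Here we find the order of the mixing time for every ergodic $\Sigma$, give a condition for cutoff that is both necessary and sufficient, and allow $\Sigma$ to vary with $n$.

Let $\Sigma$ be ergodic and let $p=\pi^{(1)}$ be the stationary law of one site. Let $R=\{a:p_a>0\}$ be the set of \emph{recurrent} colors, and put $p_*(\Sigma)=\min_{a\in R}p_a$. For a stochastic matrix $Q$ define
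\begin{gather*}
\delta(Q)=\max_{i,j}\tv{Qe_i-Qe_j},\qquad
\beta(Q)=\max_j\sum_{a\notin R}Q(a,j),\\
h(Q)=\max\{\delta(Q)^2,\beta(Q)\}.
\end{gather*}
Thus $h=\delta^2$ when every color is recurrent. The results are expressed through the \emph{moment Lyapunov exponent} and the time scale it determines:
\begin{equation}\label{eq:Lambda}
\Lambda(s)=-\lim_{t\to\infty}\frac1t\log\EE\,h(Q_t)^s\in(0,\infty]\quad(s>0),
\qquad T_n=\frac1{\Lambda(1/\log n)}.
\end{equation}

\begin{theorem}\label{thm:A}
For each $\varepsilon\in(0,1)$ there are constants $C$ and $n_0$, depending only on $k$ and $\varepsilon$, such that for every ergodic $\Sigma$ and every $n\geq n_0$,
\[
\tfrac14(1-\varepsilon)\,T_n\leq \tmix^{(n)}(\varepsilon)\leq C(1+T_n).
\]
\end{theorem}

The mixing times stay bounded precisely when some $Q_t$ has rank one with positive probability, and in that case $d^{(n)}(t)\to\PP(\operatorname{rank}Q_t>1)$ for each $t$ (Remark~\ref{rem:bounded}). The next theorem covers all other ergodic chains.

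\begin{theorem}\label{thm:B}
Let $\Sigma$ be ergodic, with $\tmix^{(n)}(1/4)\to\infty$. The following are equivalent.
\begin{enumerate}
\item The EFCP chains have cutoff.
\item $\Lambda(2s)/\Lambda(s)\to2$ as $s\downarrow0$.
\item $\tmix^{(n^2)}(\varepsilon)/\tmix^{(n)}(\varepsilon)\to2$ for some $\varepsilon\in(0,1)$.
\end{enumerate}
When they hold, $\tmix^{(n)}(\varepsilon)\sim T_n$ for every $\varepsilon\in(0,1)$.
\end{theorem}

In the third theorem no relation is assumed between the paintbox distributions used for different $n$.

\begin{theorem}\label{thm:C}
Let $\Sigma_n$ be ergodic paintbox distributions with exponents $\Lambda_n$ and with $\inf_np_*(\Sigma_n)>0$. Run the chain on $[k]^n$ with paintbox distribution $\Sigma_n$, and assume that $\tmix^{(n)}(1/4)\to\infty$. These chains have cutoff if and only if
\begin{equation}\label{eq:criterion}
\lim_{n\to\infty}\frac{\Lambda_n(c/\log n)}{\Lambda_n(1/\log n)}=c\qquad\text{for every }c>0.
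\end{equation}
In that case $\tmix^{(n)}(\varepsilon)\sim1/\Lambda_n(1/\log n)$ for every $\varepsilon\in(0,1)$.
\end{theorem}

The theorem becomes false if $p_*(\Sigma_n)$ is allowed to tend to zero at any rate (Example~\ref{ex:sharp}), and we do not characterize cutoff for such sequences. For exchangeable Feller chains on unlabeled partitions with at most $k$ blocks one always has $p_*=1/k$, so there the criterion needs no assumption beyond ergodicity and divergence of the mixing time (Theorem~\ref{thm:projected}).

When $k=2$ the variable $-\log h(Q_t)$ is a sum of i.i.d.\ nonnegative terms, and condition (2) is the classical condition for relative stability of such sums \cite[\S8.8]{BGT}. For larger $k$ there is no such formula. The matrices may be singular or reducible, and a long product may nearly vanish on the sum-zero subspace although none of its factors does. We handle this with two tools that are uniform over all distributions of matrices. One is an inequality of Morris \cite{Morris}. The other, proved here, says that an i.i.d.\ matrix product cannot begin to vanish only after a long delay (Proposition~\ref{prop:exact} and Corollary~\ref{cor:approx}). It is what makes \eqref{eq:criterion} necessary, even though $\Lambda_n$ involves times much longer than the mixing time.

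Sections~\ref{sec:tv} and~\ref{sec:paintbox} contain preliminaries on total variation and on ergodic paintboxes. Section~\ref{sec:rm} develops the estimates for matrix products. The three theorems are proved in section~\ref{sec:conv}, which ends with examples. Section~\ref{sec:proj} treats unlabeled partitions.

\section{Preliminaries: Total variation and Hellinger distance}\label{sec:tv}

For probability measures $\mu,\nu$ on a finite set, let $\tv{\mu-\nu}=\frac12\sum_a|\mu(a)-\nu(a)|$ and $\Hel(\mu,\nu)^2=\sum_a(\sqrt{\mu(a)}-\sqrt{\nu(a)})^2$. The Hellinger distance $\Hel$ is a metric. With the convention $0/0=0$, it satisfies
\begin{equation}\label{eq:hel}
\Hel(\mu,\nu)^2\leq2\tv{\mu-\nu},\qquad
\Hel(\mu,\nu)^2\leq\sum_a\frac{(\mu(a)-\nu(a))^2}{\mu(a)}.
\end{equation}
For product measures we have the standard bounds
\begin{equation}\label{eq:product}
\tv{\otimes_i\mu_i-\otimes_i\nu_i}\leq
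\min\Big\{\sum_i\tv{\mu_i-\nu_i},\ \Big(\sum_i\Hel(\mu_i,\nu_i)^2\Big)^{1/2}\Big\}.
\end{equation}
The second is the usual tool for product chains \cite[Chapter 20]{LP}, and it was applied to EFCP chains in \cite{FP}.

For lower bounds we compare the color frequencies in different groups of sites, as is done in \cite{CL} and \cite{FP}. For $n\geq k$, split $[n]$ into sets $I_1,\dots,I_k$, each of size at least $n/(2k)$. For $x\in[k]^n$, let $F(x)$ be the stochastic matrix whose $j$th column is the empirical distribution of $(x^i)_{i\in I_j}$.

\begin{lemma}\label{lem:test}
Let $Q$ be a stochastic matrix. If the coordinates of $X\in[k]^n$ are independent and those in $I_j$ have law $Qe_j$, then $\EE|\delta(F(X))-\delta(Q)|\leq k^2/\sqrt n$.
\end{lemma}

\begin{proof}
By the triangle inequality, $|\delta(F(X))-\delta(Q)|\leq\sum_j\tv{F(X)e_j-Qe_j}$. By Cauchy--Schwarz, the $j$th term has expectation at most
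\[
\frac12\sum_a\sqrt{Q(a,j)/|I_j|}\leq\frac12\sqrt{k/|I_j|}\leq k/\sqrt n.\qedhere
\]
\end{proof}

\section{Preliminaries: Ergodic paintbox distributions}\label{sec:paintbox}

Let $\Delta_k$ be the simplex of probability vectors and let $V\subset\mathbb R^k$ be the subspace of vectors with sum zero. The quantity $\delta(Q)$ is Dobrushin's coefficient. It equals the $\ell^1$ operator norm of $Q|V$, and is therefore submultiplicative \cite{Seneta}. Also $\delta(Q)<1$ exactly when every two columns of $Q$ \emph{overlap}, meaning that their supports meet.

\subsection{Ergodicity}
The condition in the next proposition is the asymptotic collapse property of \cite{CL}. We include a short proof of the form that we need.

\begin{proposition}\label{prop:ergodic}
The distribution $\Sigma$ is ergodic if and only if $\delta(Q_t)\to0$ almost surely. In that case there is a random vector $Y\in\Delta_k$ such that $P^t(x,\cdot)\to\pi^{(n)}=\EE\,Y^{\otimes n}$ for all $n\geq1$ and $x\in[k]^n$.
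\end{proposition}

\begin{proof}
Suppose $\delta(Q_t)\to0$. The reversed product $S_1\dotsb S_t$ has the law of $Q_t$, so the nested compact sets $S_1\dotsb S_t(\Delta_k)$ shrink almost surely to a point $Y$. Now \eqref{eq:kernel} gives $P^t(x,\cdot)\to\EE\,Y^{\otimes n}$, and hence uniqueness.

Conversely, suppose the stationary distribution is unique for some $n\geq2$. It is then the Ces\`aro limit of the chain from every initial state. From a constant coloring, the first two sites agree at time $t$ with probability at least $1/k$, by Cauchy--Schwarz. So from every initial state they agree at some time with positive probability. Overlap of two columns is preserved by multiplication on the left. Hence there are $m$ and $q>0$ such that any two given columns of $Q_m$ overlap with probability at least $q$.

Given $Q_t$, choose $a$ and $b$ in the supports of its columns $i$ and $j$. If columns $a,b$ of $S_{t+m}\dotsb S_{t+1}$ overlap, then columns $i,j$ of $Q_{t+m}$ overlap. Thus, almost surely, all pairs of columns eventually overlap, and $\EE\,\delta(Q_t)<1$ for some $t$. Submultiplicativity gives $\delta(Q_t)\downarrow0$ almost surely.
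\end{proof}

\subsection{The function $h$ as a matrix norm}
From now on $\Sigma$ is ergodic, and $\nm{\cdot}$ denotes the Euclidean operator norm. Let $\cS_R$ be the semigroup of stochastic matrices with $Q(a,j)=0$ for all $a\notin R$ and $j\in R$. Since $(\EE S_1)p=p$, we have $S_1\in\cS_R$ almost surely.

\begin{lemma}\label{lem:rep}
On $\cS_R$ the function $h$ is submultiplicative, and $\delta^2\leq h\leq\delta\leq1$. There is a multiplicative map $\rho$ from $\cS_R$ to the real $k^2\times k^2$ matrices such that
\[
C_0^{-1}h(Q)\leq\nm{\rho(Q)}\leq C_0h(Q),
\]
where $C_0$ depends only on $k$.
\end{lemma}

\begin{proof}
The columns indexed by $R$ put no mass outside $R$, so $\beta\leq\delta$. The block $Q^\circ=(Q(a,j))_{a,j\notin R}$ depends multiplicatively on $Q\in\cS_R$, and $\beta(Q)$ is its $\ell^1$ operator norm. Hence $\beta$ and $h$ are submultiplicative. Fix a basis of $V$ and take $\rho(Q)=(Q|V\otimes Q|V)\oplus Q^\circ$, padded with zeros. The last assertion follows from the equivalence of norms.
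\end{proof}

\section{Products of random stochastic matrices}\label{sec:rm}

\subsection{Moments}
Put $\varphi_s(t)=-\log\EE\,h(Q_t)^s\in[0,\infty]$. This is nondecreasing and superadditive in $t$, and tends to infinity by Proposition~\ref{prop:ergodic}. So the limit in \eqref{eq:Lambda} exists, is positive, and equals $\sup_t\varphi_s(t)/t$. In particular,
\begin{equation}\label{eq:momlow}
\EE\,h(Q_t)^s\geq e^{-t\Lambda(s)}\qquad(t\geq1).
\end{equation}
The function $\Lambda(s)$ is nondecreasing, and $\Lambda(s)/s$ is nonincreasing by Jensen's inequality. A uniform converse to \eqref{eq:momlow} comes from the following result.

\begin{theorem}[Morris {\cite{Morris}}]\label{thm:morris}
Let $A_1,A_2,\dotsc$ be i.i.d.\ real $d\times d$ matrices with $\EE\nm{A_1}^s<\infty$, where $s>0$. Let $\mathbf M=\lim_t t^{-1}\log\EE\nm{A_t\dotsb A_1}^s\in[-\infty,\infty)$. Then
\[
\EE\nm{A_d\dotsb A_1}^s\leq d^{2+(d+1)s}\max\{d^{1-s},1\}\,e^{\mathbf M}\,\big(\EE\nm{A_1}^s\big)^{d-1}.
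\]
\end{theorem}

\begin{proposition}\label{prop:mom}
For each $\gamma\in(0,1)$ there is $C=C(k,\gamma)$ such that for every ergodic $\Sigma$, every $s\in(0,1]$ and every $t\geq C$,
\[
\EE\,h(Q_t)^s\leq Ce^{-(1-\gamma)t\Lambda(s)}.
\]
\end{proposition}

\begin{proof}
Apply Theorem~\ref{thm:morris} with $d=k^2$ to independent copies of $\rho(Q_t)$, for which $\mathbf M=-t\Lambda(s)$. By Lemma~\ref{lem:rep} there is $\kappa=\kappa(k)\geq0$ such that
\[
\varphi_s(dt)\geq t\Lambda(s)+(d-1)\varphi_s(t)-\kappa\qquad(t\geq1).
\]
Since $\varphi_s\geq0$, induction on $j\geq1$ gives
\[
\varphi_s(d^jt)\geq\big(d^j-(d-1)^j\big)t\Lambda(s)-\kappa d^j.
\]
Choose $j$ with $(1-1/d)^j\leq\gamma/2$. If $t\geq2d^j/\gamma$, then $d^j\lfloor t/d^j\rfloor\geq(1-\gamma/2)t$. Monotonicity of $\varphi_s$ now yields $\varphi_s(t)\geq(1-\gamma)t\Lambda(s)-\kappa d^j$.
\end{proof}

\subsection{Vanishing of products is not delayed}\label{ssec:delay}
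This subsection concerns arbitrary square matrices. Its main result is a relative of the L\'evy dichotomy (the Austin--Ornstein theorem \cite{Chung}), by which a transition probability of a countable continuous-time chain is positive at all positive times or at none. As in Ornstein's proof, we use the fact that a trajectory spends most of its time in a bounded number of states. Here the states are linear subspaces, and they must first be constructed. We do this by an energy argument modeled on the strong regularity lemma of \cite{AFKS}.

Let $\mathbb M$ be a complex vector space of dimension $D<\infty$. Call a finite family $\cW$ of subspaces \emph{closed} if it contains $\{0\}$ and $\mathbb M$ and is closed under intersection. For $v\in\mathbb M$, let $\cW(v)$ be the smallest member of $\cW$ containing $v$.

\begin{lemma}\label{lem:regular}
Given $D$, $\alpha>0$ and a function $\zeta:\mathbb N\to(0,1)$, there is $K_0$ with the following property. For every finitely supported probability measure $\nu$ on $\mathbb M$ there are a closed family $\cW$ of size $K\leq K_0$ and a set $G$ with $\nu(G)\geq1-\alpha$ such that
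\begin{equation}\label{eq:generic}
\nu\{v\in G\cap H:\cW(v)\not\subset H\}\leq\zeta(K)\qquad\text{for every subspace }H.
\end{equation}
\end{lemma}

\begin{proof}
Let $e(\cW)=\int\dim\cW(v)\,d\nu(v)\in[0,D]$. To \emph{adjoin} a subspace $H$ to $\cW$ means to add all the subspaces $W\cap H$ with $W\in\cW$. This gives a closed family of at most twice the size, and it lowers $e$ by at least $\nu\{v\in H:\cW(v)\not\subset H\}$.

Start from $\cW_0=\{\{0\},\mathbb M\}$. Given $\cW_j$, at most $D/\zeta(|\cW_j|)$ adjunctions produce a closed family $\cW_{j+1}\supset\cW_j$ with
\[
\nu\{v\in H:\cW_{j+1}(v)\not\subset H\}\leq\zeta(|\cW_j|)\qquad\text{for every }H.
\]
For some $j\leq D/\alpha$ we have $e(\cW_j)-e(\cW_{j+1})\leq\alpha$. Take $\cW=\cW_j$ and $G=\{v:\cW_j(v)=\cW_{j+1}(v)\}$. Off $G$ the dimension drops by at least one, so $\nu(G)\geq1-\alpha$, and \eqref{eq:generic} holds. By induction on $j$, the size of $\cW_j$ is bounded in terms of $D$, $\alpha$ and $\zeta$.
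\end{proof}

\begin{proposition}\label{prop:exact}
For all integers $d,J\geq1$ there is an integer $m\geq1$ such that the following holds with $N=Jm$. If $A_1,A_2,\dotsc$ are i.i.d.\ complex $d\times d$ matrices taking finitely many values, then
\[
\PP(A_N\dotsb A_1=0)\geq\tfrac12\quad\Longrightarrow\quad
\PP(A_m\dotsb A_1=0)\geq4^{-N-1}.
\]
\end{proposition}

\begin{proof}
(A) \emph{Parameters.} Let $\mathbb M$ be the space of complex $d\times d$ matrices, and set
\[
\alpha=\frac1{16J},\qquad b(K)=2J(K+2),\qquad\zeta(K)=\frac1{8K\,b(K)^3}.
\]
Take $K_0$ from Lemma~\ref{lem:regular}, and let $m=\prod_{K\leq K_0}b(K)$. This depends only on $d$ and $J$.

Write $\Gamma_t=A_t\dotsb A_1$ and assume $\PP(\Gamma_N=0)\geq1/2$. Let $\nu$ be the average of the laws of $\Gamma_1,\dots,\Gamma_N$, and let $\cW$, $K$, $G$ be given by the lemma. Put $b=b(K)$ and $\ell=N/b$, which is an integer.

\medskip
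(B) \emph{Random cuts.} Let $U$ be uniform on $\{1,\dots,\ell\}$ and independent of the matrices. For $0\leq i\leq b$ put $t_i=U+i\ell$ and $v_i=\Gamma_{t_i}$. For $i<j$ put $M_{ij}=A_{t_j}\dotsb A_{t_i+1}$, so that $v_j=M_{ij}v_i$. Given $U$, the matrix $M_{ij}$ is independent of $v_i$ and its law does not depend on $U$. Hence $M_{ij}$ and $v_i$ are independent. The average of the laws of $v_0,\dots,v_{b-1}$ is $\nu$, so each of these laws is at most $b\nu$.

Call an index $i\in\{0,\dots,b-1\}$ \emph{good} if $v_i\in G$, and \emph{bad} otherwise. Consider three events:
\begin{itemize}
\item[(E1)] $v_b=0$;
\item[(E2)] at most $K+2$ indices are bad;
\item[(E3)] $M_{ij}\cW(v_i)\subset\cW(v_j)$ whenever $i$ is good and $i<j\leq b$.
\end{itemize}
Since $t_b>N$, (E1) has probability at least $1/2$. The expected number of bad indices is at most $\alpha b=(K+2)/8$, so (E2) fails with probability at most $1/8$.

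For (E3), fix $i<j$ and $W\in\cW$. Condition on $M_{ij}$ and apply \eqref{eq:generic} to $H=\{v:M_{ij}v\in W\}$. This gives
\[
\PP\big(v_i\in G,\ v_j\in W,\ M_{ij}\cW(v_i)\not\subset W\big)\leq b\,\zeta(K).
\]
There are at most $b^2K$ triples $(i,j,W)$, so (E3) fails with probability at most $1/8$. Thus all three events occur with probability at least $1/4$.

\medskip
(C) \emph{Loop erasure.} Suppose they all occur. Let $i_1$ be the first good index, which exists because $b>K+2$. Given a good index $i_q$, put $W_q=\cW(v_{i_q})$ and let $j_q$ be the last good index with $\cW(v_{j_q})=W_q$. Let $i_{q+1}$ be the first good index after $j_q$. If there is none, put $i_{q+1}=b$ and $W_{q+1}=\cW(v_b)=\{0\}$, and stop.

Say the procedure stops at $q=g$. The subspaces $W_1,\dots,W_g$ are distinct, so $g\leq K$. We have $v_{i_1}\in W_1$, and by (E3) the matrix $M_{j_qi_{q+1}}$ maps $W_q$ into $W_{q+1}$. Therefore
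\[
M_{j_gi_{g+1}}\dotsb M_{j_1i_2}\,v_{i_1}=0.
\]
The times $t_i$ divide the sequence $A_1,\dots,A_{t_b}$ into segments of length at most $\ell$; label each segment by the index of the cut at which it ends. The displayed product uses only segments whose label is bad or is one of $i_1,\dots,i_{g+1}$. There are at most $2K+3\leq b/J$ of these, so it has at most $b\ell/J=m$ factors.

Hence, with probability at least $1/4$, some subsequence of $A_1,\dots,A_{2N}$ of length at most $m$ has product zero. There are at most $4^N$ such subsequences, and each has product zero with probability at most $\PP(\Gamma_m=0)$.
\end{proof}

The Nullstellensatz converts this statement about exact zeros into one about small norms.

\begin{corollary}\label{cor:approx}
For all integers $d,J\geq1$ there are an integer $m\geq1$ and constants $\eta>0$, $C\geq1$ with the following property. Let $B_1,B_2,\dotsc$ be i.i.d.\ real $d\times d$ matrices and let $M\geq2$. If
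\[
\PP(\nm{B_1}>M)\leq\eta\quad\text{and}\quad\PP(\nm{B_m\dotsb B_1}<M^{-1})\leq\eta,
\]
then $\PP(\nm{B_{Jm}\dotsb B_1}\geq M^{-C})\geq1/4$.
\end{corollary}

\begin{proof}
Take $m$ and $N=Jm$ from Proposition~\ref{prop:exact}, and fix an integer $L$ with $N^2/L<4^{-N-1}$. For a word $w\in[L]^t$ write $B_w=B_{w_t}\dotsb B_{w_1}$. Let $\mathcal D$ be the set of words of length $m$ with distinct letters.

First regard the entries of $B_1,\dots,B_L$ as complex variables. Let $\mathcal Z\subset[L]^N$ have at least $L^N/2$ elements, and suppose $B_z=0$ for all $z\in\mathcal Z$. By Proposition~\ref{prop:exact}, applied to uniformly random letters, a fraction at least $4^{-N-1}$ of the words of length $m$ have product zero. This exceeds the fraction of words with a repeated letter, so $B_w=0$ for some $w\in\mathcal D$.

Choose one entry of each $B_w$, $w\in\mathcal D$, and let $f$ be the product of the chosen entries. We have shown that the polynomial $f$ vanishes wherever all the $B_z$, $z\in\mathcal Z$, vanish. By Hilbert's Nullstellensatz, some power $f^q$ is a linear combination, with polynomial coefficients, of the entries of these $B_z$. Now suppose that
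\begin{equation}\label{eq:typical}
\nm{B_i}\leq M\ \ (i\leq L),\qquad\nm{B_w}\geq M^{-1}\ \ (w\in\mathcal D).
\end{equation}
Then $|f|\geq(dM)^{-|\mathcal D|}$ for some choice of entries, while the coefficients are bounded by a fixed power of $M$. There are only finitely many pairs $(\mathcal Z,f)$. So there is $C=C(d,J)\geq1$ such that \eqref{eq:typical} implies $\max_{z\in\mathcal Z}\nm{B_z}\geq M^{-C}$ for every $\mathcal Z$ as above. In other words, \eqref{eq:typical} implies that more than half of the words $z\in[L]^N$ satisfy $\nm{B_z}\geq M^{-C}$.

Now let the $B_i$ be random, and take $\eta=1/(4L+4L^m)$. Then \eqref{eq:typical} has probability at least $3/4$. So an independent uniform word $z\in[L]^N$ satisfies $\nm{B_z}\geq M^{-C}$ with probability at least $3/8$. It has a repeated letter with probability less than $1/8$, and given that it has none, $B_z$ has the law of $B_N\dotsb B_1$.
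\end{proof}

\subsection{Decay on the time scale $T_n$}\label{ssec:scale}
Let $\Sigma_n$ be any ergodic paintbox distributions with $T_n=1/\Lambda_n(1/\log n)\to\infty$. For $s,u>0$ put
\[
\psi_n(s)=T_n\Lambda_n\Big(\frac s{\log n}\Big),\qquad
\xi_n(u)=-\frac{\log h(Q_{\lfloor uT_n\rfloor})}{\log n}\in[0,\infty],
\]
where the factors of the product have law $\Sigma_n$. The functions $\psi_n$ are nondecreasing and lie between $\min(1,s)$ and $\max(1,s)$. By Helly's theorem, every subsequence has a further subsequence on which they converge pointwise. In this subsection $n$ runs through a subsequence with $\psi_n\to\psi$. Then $\psi(1)=1$ and $\psi(s)/s$ is nonincreasing. Put
\[
r=\lim_{s\to\infty}\psi(s)/s,\qquad\text{so that}\quad\psi(s)\geq rs\ \text{ for all }s.
\]
By \eqref{eq:momlow} and Proposition~\ref{prop:mom}, for all $s,u>0$ and $\gamma\in(0,1)$,
\begin{equation}\label{eq:laplace}
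e^{-u\psi(s)}\leq\liminf_n\EE e^{-s\xi_n(u)}\leq\limsup_n\EE e^{-s\xi_n(u)}\leq Ce^{-(1-\gamma)u\psi(s)},
\end{equation}
where $C=C(k,\gamma)$ does not depend on $s$ or $u$.

\begin{lemma}\label{lem:scale}\leavevmode
\begin{itemize}
\item[(i)] If $y<ru$, then $\PP(\xi_n(u)\leq y)\to0$.
\item[(ii)] If $y>ru$, then $\liminf_n\PP(\xi_n(u)\leq y)>0$.
\item[(iii)] If $z>r$, then $\lim_{u\downarrow0}\liminf_n\PP(\xi_n(u)\leq zu)=1$.
\item[(iv)] Let $z,\varepsilon>0$. If $\liminf_n\PP(\xi_n(u)\leq zu)\geq\varepsilon$ for arbitrarily large $u$, then $\psi(s)\leq zs$ for all $s$.
\item[(v)] If $\psi(s)=s$ for all $s$, then $\xi_n(u)\to u$ in probability for all $u$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Choose $\gamma$ with $(1-\gamma)ru>y$. By Markov's inequality and \eqref{eq:laplace}, the upper limit of the probability is at most $Ce^{s(y-(1-\gamma)ru)}$. Let $s\to\infty$.

(ii) Choose $s$ with $u\psi(s)<sy$. Since $\EE e^{-s\xi_n(u)}\leq\PP(\xi_n(u)\leq y)+e^{-sy}$, the lower limit is at least $e^{-u\psi(s)}-e^{-sy}>0$.

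(iii) and (v). For $z>r$, part (i) gives
\[
\EE e^{-\xi_n(u)/u}\leq e^{-r}-(e^{-r}-e^{-z})\,\PP(\xi_n(u)>zu)+o(1).
\]
With \eqref{eq:laplace} for $s=1/u$, this yields
\[
\limsup_n\PP(\xi_n(u)>zu)\leq\frac{e^{-r}-e^{-u\psi(1/u)}}{e^{-r}-e^{-z}}.
\]
The right side tends to zero as $u\downarrow0$, which proves (iii). If $\psi(s)=s$, then $r=1$ and the right side is zero for every $u$. Together with (i), this proves (v).

(iv) By \eqref{eq:laplace}, $\varepsilon e^{-szu}\leq Ce^{-(1-\gamma)u\psi(s)}$ for arbitrarily large $u$. Hence $(1-\gamma)\psi(s)\leq zs$ for every $\gamma\in(0,1)$.
\end{proof}

Part (v) has a strong converse, in which a single time suffices.

\begin{proposition}\label{prop:rigid}
If $\xi_n(v)\to rv$ in probability for some $v>0$, then $\psi(s)=s$ for all $s>0$.
\end{proposition}

\begin{proof}
Fix $J\geq2$, and take $m,\eta,C$ from Corollary~\ref{cor:approx} with $d=k^2$. Put
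\[
\ell=\lfloor vT_n/m\rfloor,\qquad
B_i=n^{rv/m}\rho(S_{i\ell}\dotsb S_{(i-1)\ell+1}),\qquad M=n^{1/(2C)}.
\]
Since $m\ell\leq\lfloor vT_n\rfloor$ and $h(Q_t)$ is nonincreasing in $t$, Lemma~\ref{lem:rep} gives
\[
\nm{B_1}\leq C_0n^{rv/m-\xi_n(v/m)},\qquad
\nm{B_m\dotsb B_1}\geq C_0^{-1}n^{rv-\xi_n(v)}.
\]
By Lemma~\ref{lem:scale}(i) and the assumption, the hypotheses of Corollary~\ref{cor:approx} hold for large $n$. So $h(Q_{Jm\ell})\geq C_0^{-1}n^{-Jrv-1/2}$ with probability at least $1/4$.

Put $u=(J-1)v$. For large $n$ we have $\lfloor uT_n\rfloor\leq Jm\ell$, and hence
\[
\liminf_n\PP(\xi_n(u)\leq Jrv+1)\geq1/4.
\]
If $z>r$, then $Jrv+1\leq zu$ for all large $J$. Lemma~\ref{lem:scale}(iv) therefore gives $\psi(s)\leq rs$. Thus $\psi(s)=rs$, and $r=\psi(1)=1$.
\end{proof}

\subsection{Balanced products}
To bound Hellinger distances by $h$ we must control the small entries of $Q_t$. Call a nonnegative row vector $f$ \emph{balanced} if $\max_{j\in R}f(j)\leq2\min_{j\in R}f(j)$. Call a matrix balanced if all of its rows are. If $Q\in\cS_R$ and $j\in R$, then $(fQ)(j)$ is an average of the values of $f$ on $R$. So balance is preserved by multiplication on the right by elements of $\cS_R$.

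\begin{lemma}\label{lem:balanced}
If $B,Q\in\cS_R$ and $B$ is balanced, then $\Hel(BQe_i,BQe_j)\leq4\sqrt{h(Q)}$ for all $i,j$.
\end{lemma}

\begin{proof}
Let $\mu=Qe_i$ and $\nu=Qe_j$. Form $\bar\mu$ and $\bar\nu$ by moving all mass outside $R$ to one fixed color of $R$. Then $\tv{\mu-\bar\mu}\leq\beta(Q)$, so $\Hel(B\mu,B\bar\mu)^2\leq2\beta(Q)$ by \eqref{eq:hel}. The same holds for $\nu$.

Put $m_a=\min_{l\in R}B(a,l)$. On $R$, row $a$ of $B$ takes values in $[m_a,2m_a]$. Since $\tv{\bar\mu-\bar\nu}\leq\delta(Q)$, we get
\[
|(B\bar\mu)(a)-(B\bar\nu)(a)|\leq m_a\delta(Q),\qquad(B\bar\mu)(a)\geq m_a.
\]
By \eqref{eq:hel}, $\Hel(B\bar\mu,B\bar\nu)^2\leq\delta(Q)^2\sum_am_a\leq\delta(Q)^2$. The triangle inequality finishes the proof, as $2\sqrt2+1\leq4$.
\end{proof}

\begin{lemma}\label{lem:balprob}
Write $p_*=p_*(\Sigma)$, and let $w\geq1$ satisfy $\EE\,\delta(Q_w)\leq p_*^2/16$. Then
\[
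\PP(Q_t\text{ is not balanced})\leq k(1-p_*/4)^{\lfloor t/w\rfloor}.
\]
\end{lemma}

\begin{proof}
We claim that for every nonnegative row vector $f$, the vector $fQ_w$ is balanced with probability at least $p_*/4$. We may assume $\max_Rf=1$, the case $\max_Rf=0$ being trivial. The variable $Z=fQ_wp$ lies in $[0,1]$ and has mean $fp\geq p_*$. So $\PP(Z\geq p_*/2)\geq p_*/2$. Also $\PP(\delta(Q_w)>p_*/4)\leq p_*/4$, by Markov's inequality.

Hence, with probability at least $p_*/4$, the values of $fQ_w$ on $R$ differ by at most $p_*/4$ and have $p$-average at least $p_*/2$. Their minimum is then at least $p_*/4$, so $fQ_w$ is balanced. This proves the claim. To conclude, reveal the factors of $e_a^TS_t\dotsb S_1$ from the left in blocks of length $w$, and take a union bound over $a\in[k]$.
\end{proof}

\section{Convergence to stationarity}\label{sec:conv}

\subsection{Mixing rate}
The next proposition is the only link we need between the chain and the matrix products.

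\begin{proposition}\label{prop:tv}
Let $\Sigma$ be ergodic and $n\geq k$. For all integers $t,w\geq0$ and all $M>0$,
\begin{align}
d^{(n)}(t)&\geq\PP\big(h(Q_t)>M/n\big)-4k^2/\sqrt M,\label{eq:low}\\
d^{(n)}(t)&\leq\EE\min\big\{1,n\sqrt{h(Q_t)}\big\},\label{eq:up1}\\
d^{(n)}(t+w)&\leq\EE\min\big\{1,4\sqrt{n\,h(Q_t)}\big\}+\PP(Q_w\text{ is not balanced}).\label{eq:up2}
\end{align}
\end{proposition}

\begin{proof}
Let $\mathcal E$ be the set of $x\in[k]^n$ that contain a color outside $R$ or satisfy $\delta(F(x))>\frac12\sqrt{M/n}$. Under $\pi^{(n)}$ no color outside $R$ appears, and the coordinates are i.i.d.\ given $Y$. Lemma~\ref{lem:test}, with all columns equal to $Y$, gives $\pi^{(n)}(\mathcal E)\leq2k^2/\sqrt M$.

Start the chain with color $j$ on $I_j$ for each $j$, and condition on $Q_t$. If $\delta(Q_t)^2>M/n$, then by Lemma~\ref{lem:test} the state at time $t$ misses $\mathcal E$ with probability at most $2k^2/\sqrt M$. If $\beta(Q_t)>M/n$, it misses $\mathcal E$ with probability at most $e^{-M/(2k)}\leq2k^2/\sqrt M$. This proves \eqref{eq:low}.

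The distance to stationarity is at most the largest distance between the laws of the chain from two initial states. By \eqref{eq:kernel} and convexity, it suffices to bound the expected distance between the conditional laws given the matrices, which are product measures. The first bound in \eqref{eq:product} gives \eqref{eq:up1}. The second, with Lemma~\ref{lem:balanced} applied to $B=S_{t+w}\dotsb S_{t+1}$, gives \eqref{eq:up2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $n\geq\max(8,k)$ and $s=1/\log n$, so that $2s\leq1$. Since $\min\{1,y\}\leq y^{2s}$ for $y\geq0$, the bound \eqref{eq:up1} and Proposition~\ref{prop:mom} give
\[
d^{(n)}(t)\leq e^2\,\EE\,h(Q_t)^s\leq e^2Ce^{-t\Lambda(s)/2}\qquad\text{for }t\geq C=C(k,1/2).
\]
This proves the upper bound.

For the lower bound we may assume $T_n>0$. If $h(Q_t)\leq n^{-1/2}$, then $1-h(Q_t)^s\geq1-e^{-1/2}>1/3$. By \eqref{eq:momlow}, $\EE[1-h(Q_t)^s]\leq t/T_n$. Markov's inequality and \eqref{eq:low} with $M=\sqrt n$ now give
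\[
d^{(n)}(t)\geq1-3t/T_n-4k^2n^{-1/4}.
\]
Choose $n_0$ so that $4k^2n_0^{-1/4}\leq(1-\varepsilon)/4$, and take $t=\tmix^{(n)}(\varepsilon)$.
\end{proof}

\begin{remark}\label{rem:bounded}
Fix $\Sigma$. We have $h(Q_t)=0$ exactly when $Q_t$ has rank one. By \eqref{eq:low} and \eqref{eq:up1},
\[
\lim_{n\to\infty}d^{(n)}(t)=\PP(\operatorname{rank}Q_t>1)\qquad\text{for each }t.
\]
The right side is submultiplicative in $t$. Either it tends to zero, and the mixing times are bounded, or it is identically one, and the mixing times tend to infinity.
\end{remark}

\subsection{Cutoff}
Let $\Sigma_n$ be ergodic and $T_n=1/\Lambda_n(1/\log n)$. Write $t_n(N,\varepsilon)$ for the $\varepsilon$-mixing time of the chain on $[k]^N$ with paintbox distribution $\Sigma_n$. By Theorem~\ref{thm:A}, $t_n(n,1/4)\to\infty$ if and only if $T_n\to\infty$. So the following statement contains Theorem~\ref{thm:C}.

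\begin{theorem}\label{thm:main}
Suppose that $\inf_np_*(\Sigma_n)>0$ and $T_n\to\infty$. The following are equivalent.
\begin{itemize}
\item[(a)] $t_n(n,\varepsilon)/t_n(n,1-\varepsilon)\to1$ for every $\varepsilon\in(0,1)$.
\item[(b)] Condition \eqref{eq:criterion} holds.
\item[(c)] $t_n(\lfloor n^c\rfloor,\varepsilon)\sim cT_n$ for all $c>0$ and $\varepsilon\in(0,1)$.
\item[(d)] For some $\varepsilon\in(0,1)$ and every integer $j\geq1$,
\[
\limsup_n\frac{t_n(\lfloor n^{2^{-j}}\rfloor,\varepsilon)}{t_n(n,\varepsilon)}\leq2^{-j},\qquad
\liminf_n\frac{t_n(n^{2^j},\varepsilon)}{t_n(n,\varepsilon)}\geq2^j.
\]
\end{itemize}
\end{theorem}

We use the notation of section~\ref{ssec:scale}, in which (b) says that $\psi_n(s)\to s$ for all $s$. Let $D_n(c,u)$ be the worst-case distance to stationarity at time $\lfloor uT_n\rfloor$ for the chain on $\lfloor n^c\rfloor$ sites with paintbox distribution $\Sigma_n$.

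\begin{lemma}\label{lem:compare}
Under the hypotheses of Theorem~\ref{thm:main}, along any subsequence with $\psi_n\to\psi$,
\begin{align}
D_n(c,u)&\geq\PP(\xi_n(u)\leq y)-o(1)&&\text{if }y<c,\label{eq:Dlow}\\
D_n(c,u')&\leq\PP(\xi_n(u)\leq y)+o(1)&&\text{if }y>c,\ u'>u\text{ and }r>0.\label{eq:Dup}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{eq:Dlow}, choose $y'\in(y,c)$ and apply \eqref{eq:low} on $\lfloor n^c\rfloor$ sites with $M=\lfloor n^c\rfloor n^{-y'}\to\infty$.

Now let $r>0$. For each $s$ we have $\liminf_nT_n\Lambda_n(1/2)\geq\psi(s)\geq rs$, so $T_n\Lambda_n(1/2)\to\infty$. Since $\delta\leq h^{1/2}$ and $p_*(\Sigma_n)$ is bounded below, Proposition~\ref{prop:mom} shows that the hypothesis of Lemma~\ref{lem:balprob} holds with
\[
w=O\big(1+1/\Lambda_n(1/2)\big)=o(T_n).
\]
Hence a product of $\lfloor u'T_n\rfloor-\lfloor uT_n\rfloor$ factors is balanced with probability tending to one. On the event $\xi_n(u)>y$ we have $n^ch(Q_{\lfloor uT_n\rfloor})\leq n^{c-y}\to0$. So \eqref{eq:up2} gives \eqref{eq:Dup}.
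\end{proof}

\begin{proof}[Proof that (b) implies (a), (c) and (d)]
Here $\psi(s)=s$ and $r=1$ along the full sequence. By Lemma~\ref{lem:scale}(v), $\xi_n(u)\to u$ in probability. By Lemma~\ref{lem:compare}, $D_n(c,u)$ tends to $1$ for $u<c$ and to $0$ for $u>c$. This is (c), and (c) clearly implies (a) and (d).
\end{proof}

For the two remaining implications it suffices to show that every subsequential limit $\psi$ is the identity. We may therefore pass to further subsequences.

\begin{proof}[Proof that (a) implies (b)]
By Theorem~\ref{thm:A} we may assume that $t_n(n,1/2)/T_n\to\theta\in(0,\infty)$. By (a), $D_n(1,u)$ tends to $1$ for $u<\theta$ and to $0$ for $u>\theta$.

Suppose $r\theta<1$. Choose $u>\theta$ and $y$ with $ru<y<1$. Lemma~\ref{lem:scale}(ii) and \eqref{eq:Dlow} give $\liminf_nD_n(1,u)>0$, a contradiction. Thus $r\theta\geq1$. In particular $r>0$, and \eqref{eq:Dup} yields
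\begin{equation}\label{eq:before}
\PP(\xi_n(u)\leq y)\to1\qquad\text{whenever }u<\theta\text{ and }y>1.
\end{equation}

Fix $v\in(0,\theta)$ and let $u\in(v,\theta)$. Since $h$ is submultiplicative and at most one, $\xi_n(u)\geq\xi_n(v)+\xi_n'$, where $\xi_n'$ has the law of $\xi_n(u-v)$. By \eqref{eq:before} and Lemma~\ref{lem:scale}(i), for every $y>1$,
\[
\PP\big(\xi_n(v)\leq y-r(u-v)\big)\to1.
\]
As $u\uparrow\theta$ and $y\downarrow1$, the bound tends to $1-r\theta+rv\leq rv$. Together with Lemma~\ref{lem:scale}(i), this shows that $\xi_n(v)\to rv$ in probability. Proposition~\ref{prop:rigid} gives $\psi(s)=s$.
\end{proof}

\begin{proof}[Proof that (d) implies (b)]
We may assume that $t_n(n,\varepsilon)/T_n\to\theta\in(0,\infty)$.

Suppose $r\theta<1$, and choose $\theta'>\theta$ and $z>r$ with $z\theta'<1$. Let $c=2^{-j}$ and $u=c\theta'$. The first inequality in (d) gives $D_n(c,u)\leq\varepsilon$ for large $n$. Since $zu<c$, \eqref{eq:Dlow} gives $\liminf_n\PP(\xi_n(u)\leq zu)\leq\varepsilon$. For large $j$ this contradicts Lemma~\ref{lem:scale}(iii). Hence $r\geq1/\theta>0$.

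Now let $z>1/\theta$ and choose $\theta''\in(1/z,\theta)$. Let $c=2^j$, $u=c\theta''$ and $u'\in(u,c\theta)$. The second inequality in (d) gives $D_n(c,u')>\varepsilon$ for large $n$. Since $zu>c$, \eqref{eq:Dup} gives $\liminf_n\PP(\xi_n(u)\leq zu)\geq\varepsilon$. As $j$ is arbitrary, Lemma~\ref{lem:scale}(iv) applies. Letting $z\downarrow1/\theta$, we obtain
\[
\psi(s)\leq s/\theta\leq rs\leq\psi(s).
\]
So $\psi$ is linear, and $\psi(1)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Apply Theorem~\ref{thm:main} with $\Sigma_n=\Sigma$. Statement (1) is (a). Since $\Lambda(s)/s$ is monotone, (2) implies that $\Lambda(cs)/\Lambda(s)\to c$ for all $c>0$, and hence (b). Conversely, (b) with $c=2$ gives (2) along $s=1/\log n$. This extends to all $s\downarrow0$, because $\Lambda(s)$ and $\Lambda(s)/s$ are monotone in opposite directions and $\log(n+1)\sim\log n$.

Statement (c) implies (3) and the formula for the mixing time. Finally, (3) implies by iteration that $\tmix^{(N^{2^j})}(\varepsilon)\sim2^j\tmix^{(N)}(\varepsilon)$ as $N\to\infty$. Taking $N=n$ gives the second inequality in (d). For the first, take $N=\lfloor n^{2^{-j}}\rfloor$, so that $N^{2^j}\leq n$, and note that by projection the mixing time is nondecreasing in the number of sites.
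\end{proof}

The cutoff theorem of \cite{CL} is an instance of the case in which $\Lambda$ has finite slope at the origin.

\begin{corollary}\label{cor:finite}
Let $\Sigma$ be ergodic, and put $\chi=-\lim_tt^{-1}\EE\log h(Q_t)\in(0,\infty]$. If $\chi<\infty$, there is cutoff at time $\chi^{-1}\log n$. Otherwise the mixing time is $o(\log n)$.
\end{corollary}

\begin{proof}
As $s\downarrow0$, $\varphi_s(t)/s$ increases to $-\EE\log h(Q_t)$, which is superadditive in $t$. Interchanging the suprema over $s$ and $t$ shows that $\Lambda(s)/s\uparrow\chi$. Apply Theorems~\ref{thm:A} and~\ref{thm:B}.
\end{proof}

Under the density hypothesis of \cite{CL} every color is recurrent, and $\chi=-2\log\lambda_1$ in the notation of that paper.

\subsection{Examples}
For $z\in[0,1]$, let $E_z$ be the $2\times2$ matrix with both columns equal to $(1-z,z)^T$.

\begin{example}[\emph{Two colors}]
Let $k=2$, let both colors be recurrent, and suppose that $W=-\log|\det S_1|$ is finite almost surely. Since $\delta(Q)=|\det Q|$, we have $\Lambda(s)=-\log\EE e^{-2sW}$. With $L(x)=\EE\min(W,x)$,
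\[
\Lambda(s)\sim2s\int_0^\infty e^{-2sx}\,dL(x)\qquad(s\downarrow0).
\]
By Karamata's Tauberian theorem \cite[Theorem 1.7.1]{BGT}, the integral is slowly varying at zero if and only if $L$ is slowly varying at infinity, and it is then asymptotic to $L(1/s)$. So cutoff holds exactly when $L$ is slowly varying, and it occurs at time $\log n/(2L(\log n))$.

If $\PP(W>x)\sim1/x$, there is cutoff at $\log n/(2\log\log n)$. If $\PP(W>x)\sim x^{-\alpha}$ with $0<\alpha<1$, the mixing time has order $(\log n)^\alpha$ and there is no cutoff. Both cases occur for absolutely continuous $\Sigma$: take $S_1=e^{-W}I+(1-e^{-W})E_U$, where $W$ has a density and $U$ is uniform on $[0,1]$ and independent of $W$.
\end{example}

\begin{example}[\emph{The lower bound on $p_*$ is needed}]\label{ex:sharp}
Suppose only that $T_n\to\infty$ and \eqref{eq:criterion} holds. Lemma~\ref{lem:scale}(v), \eqref{eq:low} and \eqref{eq:up1} do not involve $p_*$, and they give
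\[
(1-o(1))T_n\leq t_n(n,\varepsilon)\leq(2+o(1))T_n.
\]
The same factor $2$ appears in Lacoin's work on products of reversible chains \cite{Lacoin}. We show that the transition can fill the whole interval $(T_n,2T_n)$.

Let $k=2$. Let $m=m_n\to\infty$ with $m=o(\log n)$, and put $\lambda=n^{-1/m}\to0$. Let $S_t=\lambda I+(1-\lambda)E_{z_t}$, where $z_t=1/2$ with probability $1/m$ and $z_t=0$ otherwise. Then $p_*(\Sigma_n)=1/(2m)$, which can tend to zero as slowly as we please. Moreover $h(Q_t)=\lambda^{2t}$, so $\Lambda_n$ is exactly linear and $T_n=m/2$. Fix $1<u'<u<2$, and put $t=\lfloor uT_n\rfloor$ and $t'=\lfloor u'T_n\rfloor$.

With probability tending to $e^{-u/2}$ we have $z_1=\dots=z_t=0$. In that case $Q_t(2,1)=0$ and $Q_t(2,2)\geq n^{-u/2}$. Start with color $2$ on a set $A$ of $\lfloor n/2\rfloor$ sites and color $1$ elsewhere. Consider the event that at least $\log n$ sites have color $2$ and all of them lie in $A$. At time $t$ it has probability at least $e^{-u/2}-o(1)$. Under the stationary law, which is exchangeable, it has probability at most $2^{-\log n}$.

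On the other hand, a factor with $z_i=1/2$ is balanced once $\lambda\leq1/3$, and then so is every product containing it. Since $n\lambda^{2t'}\to0$, \eqref{eq:up2} bounds the distance at time $t$ by $(1-1/m)^{t-t'}+o(1)$. Altogether,
\[
e^{-u/2}\leq\liminf_nD_n(1,u)\leq\limsup_nD_n(1,u)\leq e^{-(u-u')/2}<1.
\]
This holds for every $u\in(1,2)$, so there is no cutoff.
\end{example}

\begin{example}[\emph{Cutoff is undecidable}]
The criterion involves products of all lengths, and it cannot be replaced by a finite computation. Let $k=4$ and identify $V$ with $\mathbb R^3$ by the basis $e_i-e_4$. Take a finite set of integer $3\times3$ matrices and add the identity to it. For each matrix $A$ in the set, form the matrix that fixes $(1,1,1,1)^T$ and acts as $cA$ on $V$. For small rational $c>0$ these matrices are stochastic with positive entries. Let $\Sigma$ be uniform on them.

If no product of the integer matrices vanishes, then $\delta(Q_t)\geq c'c^t$ for some $c'>0$, and Corollary~\ref{cor:finite} gives cutoff. If some product vanishes, then $\PP(\operatorname{rank}Q_t>1)$ tends to zero but is positive for all $t$. By Remark~\ref{rem:bounded} there is then no cutoff. Paterson \cite{Paterson} proved that no algorithm decides whether a finite set of integer $3\times3$ matrices has a vanishing product. Hence none decides cutoff for finitely supported rational paintbox distributions with four colors.
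\end{example}

\section{Projected chains on unlabeled partitions}\label{sec:proj}

Forgetting the names of the colors maps $[k]^n$ onto the set of partitions of $[n]$ with at most $k$ blocks. Call $\Sigma$ \emph{label-invariant} if it is invariant under conjugation by permutation matrices. The kernel \eqref{eq:kernel} then commutes with permutations of the colors, so the projected process is a Markov chain. The row-column exchangeable distributions considered in \cite{CL} are label-invariant. By \cite[Theorem 1.5]{Crane}, every exchangeable Feller chain on partitions of $\mathbb N$ with at most $k$ blocks is the projection of an EFCP chain with a row-column exchangeable paintbox distribution.

\begin{theorem}\label{thm:projected}
A label-invariant $\Sigma$ is ergodic if and only if the projected chain has a unique stationary distribution for some $n\geq2$. In that case $p_*(\Sigma)=1/k$ and
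\[
\Lambda(s)=-\lim_{t\to\infty}\frac1t\log\EE\,\delta(Q_t)^{2s}.
\]
For label-invariant distributions, Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:main} hold for the projected chains. In particular, for any sequence of ergodic label-invariant $\Sigma_n$ whose projected chains have mixing times tending to infinity, these chains have cutoff if and only if \eqref{eq:criterion} holds.
\end{theorem}

\begin{proof}
If $\Sigma$ is ergodic, the projected chain converges to the projection of $\pi^{(n)}$ from every state. Conversely, the proof of Proposition~\ref{prop:ergodic} uses uniqueness only through the event that the first two sites agree, and this event is determined by the partition.

For ergodic label-invariant $\Sigma$ the vector $p$ is invariant under permutations, hence uniform. Thus $R=[k]$ and $h=\delta^2$. Projection does not increase total variation distance, so \eqref{eq:up1} and \eqref{eq:up2} hold for the projected chain. The set $\mathcal E$ in the proof of \eqref{eq:low} is now defined by $\delta(F(x))$ alone. Permuting the colors only permutes the rows of $F(x)$, so $\mathcal E$ is determined by the partition, and \eqref{eq:low} holds for the projected chain as well.

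The proofs of the three theorems use the chain only through these three inequalities and the monotonicity of the mixing time in the number of sites. The latter follows by restricting partitions to fewer sites.
\end{proof}

\end{document}
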